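\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}

\newtheorem{stat}{}[section]
\def\bs{\begin{stat}}
\def\es{\end{stat}}
\def\bp{\noindent{\bf Proof}\ \ \ }
\newcommand{\ep}{\hfill $\square$}
\newcommand{\st}[1]{{\bf \ref{#1}}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cU}{{\cal U}}

\begin{document}
\begin{center}
{\Large\bf SPANNING TREES WITH PRESCRIBED DEGREES}
\\[2ex]
{\Large\bf UNDER A CHV\'ATAL--ERD\H{O}S CONDITION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a $k$-connected graph with independence number $\alpha(G)$.
Let $d$ assign to the vertices of $G$ the degrees of a tree with $s$ leaves.
We prove that
\\[0.5ex]
$(a1)$ if $\alpha(G)\le k-s+1$, then every tree in $G$ with $s$ leaves can be
replaced by a spanning tree in which its vertices keep their degrees and all
other vertices have degree two,
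\\[0.5ex]
$(a2)$ if $\alpha(G)\le k-s+1$ and $s\le k/3+2$, then $G$ has a spanning tree
in which every vertex $v$ has degree exactly $d(v)$,
\\[0.5ex]
$(a3)$ the assumption $s\le k/3+2$ in $(a2)$ can be replaced by
$\alpha(G)\le (k-s)/2+2$, and
\\[0.5ex]
$(a4)$ the bound $k-s+1$ is best possible for all $k\ge s\ge 2$.
\\[0.5ex]
\indent
It follows that the conjecture of Enomoto and Ozeki on spanning $f$-trees is
true whenever at most $k/3+2$ vertices are required to be leaves. For more
leaves we obtain it with a loss of a factor of at most two in the bound on
$\alpha(G)$, and we reduce it to a question about trees that need not be
spanning.
\end{abstract}

\section{Introduction}
\label{intro}

\indent

All graphs are finite and simple, and our terminology is that of \cite{D}.
We write $v(G)$ for the order of a graph $G$, $\alpha(G)$ for its independence
number, and $d(x,G)$ for the degree of a vertex $x$ in $G$. Throughout, $k$ is
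a positive integer.

Conditions that force a spanning tree with restricted degrees have a large
literature (see the survey \cite{OY}). One line of this work compares the
independence number with the connectivity. It begins with the theorem of
Chv\'atal and Erd\H{o}s.

\bs {\em \cite{CE}}
\label{CE}
Let $G$ be a $k$-connected graph with at least three vertices. Then $G$ has
a Hamiltonian path if $\alpha(G)\le k+1$, a Hamiltonian cycle if
$\alpha(G)\le k$, and a Hamiltonian path between any two given vertices if
$\alpha(G)\le k-1$.
\es

Neumann-Lara and Rivera-Campo extended the first of these claims to trees.

\bs {\em \cite{NR}}
\label{NR}
If $r\ge 2$, $G$ is $k$-connected, and $\alpha(G)\le k(r-1)+1$, then $G$ has a
spanning tree of maximum degree at most $r$.
\es

Matsuda and Matsumura \cite{MM} proved a version of \st{NR} with specified
leaves, and Rivera-Campo \cite{R} proved one with individual degree bounds and
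few leaves.

Let $f$ be a function from $V(G)$ to the positive integers. An
$f$-{\em tree} is a tree $T$ in $G$ with $d(x,T)\le f(x)$ for all
$x\in V(T)$. In 2010 Enomoto and Ozeki proposed a condition that covers every
function $f$.

\bs {\em {\bf Conjecture} \cite{EO}.}
\label{conj}
Let $G$ be a $k$-connected graph. Suppose that
$\sum_{x\in V(G)}f(x)\ge 2v(G)-2$ and
\[
\alpha(G)\le 1+\min\Big\{\sum_{x\in R}(f(x)-1):\ R\subseteq V(G),\ |R|=k\Big\}.
\]
Then $G$ has a spanning $f$-tree.
\es

Let $s_i(f)$ be the number of vertices $x$ with $f(x)=i$. Enomoto and Ozeki
proved their conjecture when all but at most $k+1$ vertices may be branch
vertices. This is the strongest result on \st{conj} that we know of.

\bs {\em \cite{EO}}
\label{EO}
Conjecture \st{conj} is true if $s_1(f)+s_2(f)\le k+1$.
\es

In the remaining case, if $s=s_1(f)\le k$, the hypothesis on $\alpha(G)$ reads
$\alpha(G)\le k-s+1$. It does not change if we lower values of $f$ that exceed
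two, and so we may suppose that all degrees are prescribed exactly. Call a
function $d$ from $V(G)$ to the positive integers a {\em tree function} if
$\sum_{x\in V(G)}d(x)=2v(G)-2$, and put
\[
L(d)=\{x: d(x)=1\},\qquad B(d)=\{x: d(x)\ge 3\}.
\]
A tree $T$ in $G$ {\em realizes} $d$ if $L(d)\cup B(d)\subseteq V(T)$ and
$d(x,T)=d(x)$ for all $x\in V(T)$. Such a tree need not be spanning. The
question left open by \st{EO} is therefore:
\\[1ex]
\indent
{\em If $G$ is $k$-connected and $\alpha(G)\le k-s+1$, is every tree function
$d$ with $|L(d)|=s$ realized by a spanning tree of $G$?}
\\[1ex]
\indent
Our first theorem shows that, under exactly this hypothesis, it suffices to
find any tree realizing $d$.

\bs
\label{extend}
Let $G$ be a $k$-connected graph and $T_0$ a tree in $G$ with $s\ge 2$ leaves.
Suppose that $\alpha(G)\le k-s+1$. Then $G$ has a spanning tree $T$ such that
$d(x,T)=d(x,T_0)$ for $x\in V(T_0)$ and $d(x,T)=2$ for $x\notin V(T_0)$.
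\es

The case $s=2$ is the last claim of \st{CE}. Our second theorem supplies the
tree $T_0$.

\bs
\label{exist}
Let $G$ be a $k$-connected graph and $d$ a tree function with $|L(d)|=s$ and
$B(d)\ne\emptyset$. Suppose that the vertices of $G[B(d)]$ can be covered by
$c$ disjoint paths of $G[B(d)]$ and that $k\ge s+2c-2$. Then some tree in $G$
realizes $d$.
\es

Together they give the following answer to the above question.

\bs
\label{main}
Let $G$ be a $k$-connected graph and $d$ a tree function with $|L(d)|=s$.
Suppose that $\alpha(G)\le k-s+1$ and that at least one of the following holds:
\\[0.5ex]
$(a1)$ $\alpha(G[B(d)])\le (k-s)/2+1$,
\\[0.5ex]
$(a2)$ $s\le k/3+2$,
\\[0.5ex]
$(a3)$ $\alpha(G)\le (k-s)/2+2$.
\\[0.5ex]
Then some spanning tree of $G$ realizes $d$.
\es

\bs
\label{ftree}
Put $s=s_1(f)$. Conjecture \st{conj} is true if $s\le k/3+2$. It is also true
if $\alpha(G)\le (k-s)/2+2$, and if the vertices $x$ with $f(x)\ge 3$ induce a
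graph of independence number at most $(k-s)/2+1$.
\es

Unlike \st{EO}, this puts no restriction on $s_2(f)$. The bound $k-s+1$ cannot
be raised (see Section \ref{constr}):

\bs
\label{sharp}
For all $k\ge s\ge 2$ there are infinitely many $k$-connected graphs $G$ with
$\alpha(G)=k-s+2$ that have a tree function $d$, with $|L(d)|=s$ and
$|B(d)|\le 1$, which is realized by a tree in $G$ but by no spanning tree.
\es

We do not prove \st{conj} in full. It remains open when $s>k/3+2$ and the two
other conditions in \st{ftree} fail as well. The smallest such case is $s=5$,
$k=8$, $\alpha(G)=4$. By \st{extend}, all that is missing there is a tree, not
necessarily spanning, with the prescribed degrees.

The usual proof of \st{CE} takes the successors of the vertices at which an
uncovered component is attached, and shows that they are independent. In a
tree with fixed degrees this breaks down, because the exchange along an edge
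between successors on different branches disconnects the tree. We build the
independent set by a double induction instead (see \st{indep}). The result is a
transversal in the spirit of the theorem of Gallai and Milgram \cite{GM}, and
the elementary step is a tree version of P\'osa's rotation \cite{P}. The proof
of \st{exist} adapts to trees the hopping method of Woodall \cite{W}, which
H\"aggkvist and Thomassen \cite{HT} used for cycles through specified edges.

\section{Notions, notation and simple observations}

\indent

If $T$ is a tree and $x,y\in V(T)$, then $xTy$ is the path of $T$ from $x$ to
$y$. In a rooted tree every vertex counts as its own descendant, and the
{\em top} of a subtree is its vertex nearest to the root. If $\cQ$ is a set of
graphs, then $V(\cQ)$ is the union of their vertex sets. The words
{\em neighbor} and {\em independent} always refer to the host graph $G$.

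\bs
\label{count}
Let $T$ be a tree and $Z\subseteq V(T)$. Then $T-Z$ has at most
$1+\sum_{z\in Z}(d(z,T)-1)$ components. Equality holds if no edge of $T$ has
both ends in $Z$.
\es

\bp If $m$ edges of $T$ meet $Z$, then the forest $T-Z$ has
$(v(T)-|Z|)-(v(T)-1-m)=1+m-|Z|$ components.
\ep

\bs
\label{paths}
The vertices of a graph $H$ can be covered by at most $\alpha(H)$ disjoint paths.
\es

\bp Take a cover by the fewest disjoint paths and choose one end of each path.
No two chosen vertices are adjacent.
\ep
\\

Let $g$ be an integer function on $V(G)$. A $g$-{\em pair} $(S,x)$ consists of
a tree $S$ in $G$ and a vertex $x$ of $S$ such that
\[
d(x,S)=g(x)-1 \quad\mbox{and}\quad d(u,S)=g(u)\ \mbox{ for all } u\in V(S)-x.
\]
The next operation, a {\em rotation}, moves the missing unit of degree.

\bs
\label{rotate}
Let $(S,x)$ be a $g$-pair and $y\in V(S)-x$. Let $P$ be a path of $G$ from $x$
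to $y$ that has no edge and no inner vertex in $S$, and suppose that $g=2$ on
its inner vertices. Let $x'\ne y$ be a vertex of $ySx$ such that all inner
vertices of $ySx'$ have degree two in $S$. Let $S'$ arise from $S\cup P$ by
deleting the edges and the inner vertices of $ySx'$. Then $(S',x')$ is a
$g$-pair.
\es

\bp The deleted path lies on the only cycle of $S\cup P$, and its inner
vertices have degree two in $S\cup P$. Hence $S'$ is a tree. Adding $P$ raises
the degrees of $x$ and $y$ by one, and the deletion lowers those of $y$ and $x'$
by one.
\ep

\section{Independent sets from rotations}

\indent

Given a set $\cQ$ of subgraphs of $G$ and $I\subseteq V(G)$, let $\cQ_I$ be the
set of members of $\cQ$ that meet $I$. Only $(a1)$ of the following statement
will be applied later; $(a2)$ is needed for the induction.

\bs
\label{indep}
Let $(S,x)$ be a $g$-pair and $Z\subseteq V(S)$. Suppose that there is no
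$g$-pair $(S',z)$ with $V(S')=V(S)$ and $z\in Z$. Let $\cQ$ be a set of
components of $S-Z$, none of which contains $x$. Then $G$ has an independent
set $I$ with $x\in I\subseteq \{x\}\cup V(\cQ)$ such that
\\[0.5ex]
$(a1)$ no vertex of $V(\cQ\setminus\cQ_I)$ has a neighbor in $I$, and
\\[0.5ex]
$(a2)$ for every $p\in I$ there is a $g$-pair $(S_p,p)$ such that
$V(S_p)=V(S)$ and every edge of $E(S_p)\triangle E(S)$ has both ends in
$\{x\}\cup V(\cQ_I)$.
\es

\bp (uses \st{rotate}).
Note that $x\notin Z$. We use induction on $|\cQ|$. If $\cQ=\emptyset$, take
$I=\{x\}$ and $S_x=S$.

Let $\cQ\ne\emptyset$. Root $S$ at $x$, and choose $Q\in\cQ$ whose top $q$ is
farthest from $x$. Let $D$ be the set of descendants of $q$. Then
$V(Q)\subseteq D$ and $x\notin D$. The only edge of $S$ leaving $D$ joins $q$
to its parent, and this parent is in $Z$. So a member of $\cQ$ that meets $D$
lies in $D$. By the choice of $Q$, no member of $\cQ^1=\cQ\setminus\{Q\}$ meets
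$D$.

Apply the induction hypothesis to $(S,x)$ and $\cQ^1$, and let $I_1$ be the
resulting set. If no vertex of $Q$ has a neighbor in $I_1$, then $I=I_1$ is as
required. So assume otherwise.
\\[1ex]
${\bf (p1)}$ We first find a vertex of $Q$ that can be added to $I_1$.
Among the vertices of $Q$ having a neighbor in $I_1$, let $y$ be nearest to
$x$ in $S$. Let $p\in I_1$ be a neighbor of $y$, and let $r$ be the parent of
$y$ in $S$. Take the $g$-pair $(S_p,p)$ given by $(a2)$ for $I_1$.

The set $\{x\}\cup V(\cQ^1)$ is disjoint from $D\cup Z$. Therefore
$p\notin D\cup Z$, and the same edges meet $D$ in $S_p$ as in $S$. It follows
that $py\notin E(S_p)$ and that the path $yS_pp$ starts with the edge $yr$.
Put $S'=S_p+py-yr$. By \st{rotate}, $(S',r)$ is a $g$-pair, and $V(S')=V(S)$.
Hence $r\notin Z$, and so $r\in V(Q)$. By the choice of $y$, the vertex $r$ has
no neighbor in $I_1$. Moreover,
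\begin{equation}
\label{diff}
\mbox{every edge of } E(S')\triangle E(S) \mbox{ has both ends in }
\{x\}\cup V(\cQ^1_{I_1})\cup V(Q).
\end{equation}
${\bf (p2)}$ Let $\cQ^2=\cQ^1\setminus\cQ^1_{I_1}$. By (\ref{diff}), the same
edges meet $V(\cQ^2)$ in $S'$ as in $S$. So the members of $\cQ^2$ are
components of $S'-Z$, and none of them contains $r$. Apply the induction
hypothesis to $(S',r)$ and $\cQ^2$. Let $I_2$ be the resulting set, and put
$I=I_1\cup I_2$.

No vertex of $\{r\}\cup V(\cQ^2)$ has a neighbor in $I_1$, and this set
contains $I_2$. Hence $I$ is independent. A member of $\cQ$ that misses $I$
belongs to $\cQ^2$ and misses $I_2$, so its vertices have no neighbor in $I_1$
or in $I_2$. This is $(a1)$. For the vertices of $I_1$, property $(a2)$ is
inherited. For the vertices of $I_2$, it follows from (\ref{diff}) and from
$(a2)$ for $(S',r)$, since $r\in V(Q)$ and $Q\in\cQ_I$.
\ep

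\section{Constructions of extremal graphs}
\label{constr}

\indent

The following construction proves \st{sharp}.

\bs
\label{example}
Let $k\ge s\ge 2$ and $m\ge 1$. Let $G$ arise from a complete graph $K$ on $k$
vertices and $k-s+2$ further disjoint copies of $K_m$ by joining every vertex
of $K$ to all other vertices. Let $b\in V(G-K)$ and $L\subseteq V(K)$, $|L|=s$.
Put $d(b)=s$, $d=1$ on $L$, and $d=2$ elsewhere. Then $G$ is $k$-connected,
$\alpha(G)=k-s+2$, and $d$ is realized by a tree in $G$ but by no spanning
tree.
\es

\bp (uses \st{count}).
The claims on the connectivity and on $\alpha(G)$ are immediate. The star with
center $b$ and leaf set $L$ realizes $d$. If a spanning tree $T$ realized $d$,
then by \st{count} the forest $T-V(K)$ would have at most $k-s+1$ components.
But $G-K$ has $k-s+2$ components.
\ep
\\

Since $|B(d)|\le s-2$, Theorem \st{exist} shows that in a $(3s-6)$-connected
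graph every tree function with $s\ge 3$ leaves is realized, whatever
$\alpha(G)$ is. Here $3s-6$ cannot be replaced by $2s-4$. Indeed, take
$K_{2s-4,m}$ with $m\ge 2s-2$, and prescribe $s$ leaves and $s-2$ vertices of
degree three, all in the larger class. A tree realizing these degrees splits
into $2s-3$ paths between prescribed vertices, and each of these paths needs
its own vertex of the smaller class. So connectivity alone will not provide
the missing tree in all open cases of \st{conj}.

\section{Proof of Theorem \ref{extend}}

\noindent
\st{extend}~~{\em Let $G$ be a $k$-connected graph and $T_0$ a tree in $G$ with
$s\ge 2$ leaves. Suppose that $\alpha(G)\le k-s+1$. Then $G$ has a spanning
tree $T$ such that $d(x,T)=d(x,T_0)$ for $x\in V(T_0)$ and $d(x,T)=2$ for
$x\notin V(T_0)$.}
\\[1ex]
\bp (uses \st{count} and \st{indep}).
Among the trees in $G$ that contain $V(T_0)$ and in which every vertex has the
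required degree, choose $T$ with the most vertices. It has $s$ leaves. Suppose
that $G-V(T)$ has a component $H$, and let $Z$ be the set of vertices of $T$
with a neighbor in $H$. Any two vertices of $Z$ are joined by a path that has
at least one inner vertex and has all its inner vertices in $H$. We call it a
{\em detour}.

No edge of $T$ has both ends in $Z$, since such an edge could be replaced by a
detour. In particular $Z\ne V(T)$. So $Z$ separates $G$, and
$|Z|\ge k\ge s\ge 2$.
\\[1ex]
${\bf (p1)}$ Call a component of $T-Z$ {\em inner} if edges of $T$ join it to at
least two vertices of $Z$. We claim that there are at least $k-s+1$ inner
components.

Let $T'$ be the smallest subtree of $T$ containing $Z$. Its leaves lie in $Z$.
Being a subtree of $T$, it has at most $s$ leaves. By \st{count}, the number of
components of $T'-Z$ is
\[
1+\sum_{z\in Z}(d(z,T')-1)\ \ge\ 1+|Z|-s\ \ge\ k-s+1 .
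\]
None of them contains a leaf of $T'$, so each is joined in $T'$ to at least two
vertices of $Z$. They lie in distinct components of $T-Z$, because the path of
$T$ between two vertices of $T'$ lies in $T'$. The claim follows.
\\[1ex]
${\bf (p2)}$ We now show that some independent set in $V(T)\setminus Z$ meets
every inner component. For a set $I$, let $\cU(I)$ be the set of inner
components that miss $I$. Choose an independent set $I\subseteq V(T)\setminus Z$
such that
\begin{equation}
\label{closed}
\mbox{no vertex of } V(\cU(I)) \mbox{ has a neighbor in } I
\end{equation}
and, subject to this, $|\cU(I)|$ is minimum. The empty set satisfies
(\ref{closed}), so this choice is possible. Suppose that
$\cU=\cU(I)\ne\emptyset$.

Root $T$ at a vertex of $Z$, and choose $Q\in\cU$ whose top is farthest from
the root. Since $Q$ is inner, some vertex $x$ of $Q$ has a child $z\in Z$. Let
$D$ be the set of descendants of $z$. A component of $T-Z$ that meets $D$ lies
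in $D$. So, by the choice of $Q$, no member of $\cU$ meets $D$.

Put $S=T-D$ and $Z'=Z\setminus D$. Let $g(u)=d(u,T)$ for $u\in V(T)$ and $g=2$
elsewhere. Then $(S,x)$ is a $g$-pair, and the members of $\cU$ are components
of $S-Z'$.

Suppose that there is a $g$-pair $(S',z')$ with $V(S')=V(S)$ and $z'\in Z'$.
The union of $S'$, $T[D]$, and a detour from $z'$ to $z$ is a tree. In it every
vertex of $T$ has the same degree as in $T$, and the new vertices have degree
two. This contradicts the choice of $T$.

Hence \st{indep} applies to $(S,x)$, $Z'$, and $\cU\setminus\{Q\}$. It gives an
independent set $I'$ with $x\in I'\subseteq V(\cU)$ such that the members of
$\cU$ that miss $I'$ contain no neighbor of $I'$. By (\ref{closed}), the set
$I\cup I'$ is independent. It also satisfies (\ref{closed}), and it meets $Q$.
This contradicts the choice of $I$. Thus $\cU=\emptyset$.
\\[1ex]
${\bf (p3)}$ By ${\bf (p1)}$ and ${\bf (p2)}$, $|I|\ge k-s+1$. Since
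$I\subseteq V(T)\setminus Z$, no vertex of $I$ has a neighbor in $H$. Adding a
vertex of $H$ to $I$, we get $\alpha(G)\ge k-s+2$, a contradiction.
\ep

\section{Proof of Theorem \ref{exist}}

\indent

In this section $G$, $d$, $k$, $s$, and $c$ are as in \st{exist}. Put $B=B(d)$
and $L=L(d)$. Let $F$ be a spanning subgraph of $G[B]$ consisting of $c$
disjoint paths. The vertices of $B\cup L$ are {\em special}, and the others are
{\em ordinary}. Since $d$ is a tree function,
\begin{equation}
\label{sum}
\sum_{b\in B}(d(b)-2)=s-2 .
\end{equation}
A tree $T$ in $G$ is {\em admissible} if
\\[0.5ex]
$(c1)$ $T$ meets $B$, and every component of $F$ that meets $T$ is a subgraph
of $T$,
\\[0.5ex]
$(c2)$ $d(u,T)\le d(u)$ for all $u\in V(T)$, with equality if $u\notin B$, and
\\[0.5ex]
$(c3)$ if $T$ meets $L$, then $B\subseteq V(T)$.
\\[0.5ex]
Every component of $F$ is admissible. Fix an admissible tree $T$ with the most
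special vertices. A vertex $u$ of $T$ is {\em deficient} if $d(u,T)<d(u)$; such
a vertex is in $B$. As $T$ is a tree,
\begin{equation}
\label{def}
\sum_{u\in V(T)}(d(u)-d(u,T))=2+\sum_{u\in V(T)}(d(u)-2).
\end{equation}
If $T$ contains all special vertices, then by (\ref{sum}) this sum is zero, and
$T$ realizes $d$. So for the rest of the section we assume that $T$ misses a
special vertex. Then by (\ref{sum}), (\ref{def}), and $(c3)$, the tree $T$ has
a deficient vertex.

A {\em thread} is a path of $T-E(F)$ of positive length with special ends and
ordinary inner vertices. The threads partition $E(T)\setminus E(F)$, and none
has both ends in $L$. A thread is a {\em leg} if it has an end in $L$, and a
{\em connector} otherwise. There are $|L\cap V(T)|$ legs. If $T$ contains $p$
components of $F$, then the connectors join them into a tree, and so there are
$p-1$ connectors.

Define disjoint sets $A\ne\emptyset$ and $W$ by
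\[
\begin{array}{lll}
A=B\setminus V(T), & W=V(T)\cup L & \mbox{ if } B\not\subseteq V(T),\\[0.5ex]
A=L\setminus V(T), & W=V(T) & \mbox{ if } B\subseteq V(T).
\end{array}
\]
All vertices of $G-(A\cup W)$ are ordinary. Put $J_0=Y_0=\emptyset$, and for
$i\ge 1$ define successively:
\\[0.7ex]
$O_i$ is the vertex set of the union of those components of $G-(A\cup W)$ that
contain a neighbor of $A\cup Y_{i-1}$,
\\[0.7ex]
$X_i$ is the set of vertices of $W$ with a neighbor in
$A\cup Y_{i-1}\cup O_i$,
\\[0.7ex]
$J_i$ is the set of edges that lie on a connector between two of its vertices
in $X_i$, or on a leg between one of its vertices in $X_i$ and its end in $L$,
\\[0.7ex]
$Y_i$ is the set of vertices of $V(T)\setminus B$ all of whose edges in $T$
belong to $J_i$.
\\[1ex]
\indent
The next statement is immediate from these definitions.

\bs
\label{sets}
Each of the sequences $O_i$, $X_i$, $J_i$, $Y_i$ is nondecreasing. For every
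$i\ge 1$,
\\[0.5ex]
$(a1)$ both ends of every edge of $J_i$ are in $X_i\cup Y_i$, and
\\[0.5ex]
$(a2)$ $X_i\setminus Y_i$ has at most two vertices on each connector and at
most one vertex on each leg.
\es

\bs
\label{hop}
No set $X_i$ contains a deficient vertex of $T$.
\es

\bp (uses \st{rotate} and \st{sets}).
Suppose that a deficient vertex $t$ lies in some $X_i$. Put $g(t)=d(t,T)+1$,
$g(u)=d(u,T)$ for $u\in V(T)-t$, and $g=2$ elsewhere. Call a $g$-pair $(S,x)$
{\em $i$-good} if
\\[0.5ex]
$(g1)$ $S$ has the same special vertices as $T$, and
$E(F)\cap E(T)\subseteq E(S)$,
\\[0.5ex]
$(g2)$ $x\in X_i$,
\\[0.5ex]
$(g3)$ $J_{i-1}\subseteq E(S)$, and
\\[0.5ex]
$(g4)$ $V(S)\cap O_i=\emptyset$.
\\[0.5ex]
The pair $(T,t)$ is $i$-good for some $i\ge 1$. Choose an $i$-good pair $(S,x)$
with $i$ as small as possible.
\\[1ex]
${\bf (p1)}$ Suppose that $i=1$. Then there is a path $P$ from $x$ to a vertex
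$a\in A$ with all its inner vertices in $O_1$. By $(g1)$ and $(g4)$, it meets
$S$ only in $x$. Take the tree $S\cup P$ and, if $a\in B$, add the component of
$F$ containing $a$. The vertices of that component get degree at most three,
and every vertex $u$ of $S$ gets degree $g(u)$. The resulting tree is admissible
and has more special vertices than $T$, a contradiction.
\\[1ex]
${\bf (p2)}$ So $i\ge 2$. By the minimality of $i$, $x\notin X_{i-1}$. Every
$u\in Y_{i-1}$ has $g(u)=d(u,T)$, and by $(g3)$ all its edges in $T$ belong to
$S$. Hence $u\ne x$, and $u$ has the same edges in $S$ as in $T$. In
particular, $x\notin X_{i-1}\cup Y_{i-1}$. By \st{sets}$(a1)$, no edge of
$J_{i-1}$ is incident with $x$.

Since $x\in X_i\setminus X_{i-1}$, it has a neighbor in $Y_{i-1}$ or in
$O_i\setminus O_{i-1}$. A component of $G-(A\cup W)$ inside
$O_i\setminus O_{i-1}$ contains no neighbor of $A$, and so it contains a
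neighbor of $Y_{i-1}$. In either case there is a path $P$ from $x$ to a vertex
$y\in Y_{i-1}$ with all its inner vertices in $O_i\setminus O_{i-1}$. By
$(g4)$, no inner vertex of $P$ is in $S$. Also $xy\notin E(S)$, since all edges
of $S$ at $y$ are in $J_{i-1}$. Thus $P$ has no edge in $S$.
\\[1ex]
${\bf (p3)}$ The first edge of $ySx$ is in $J_{i-1}$. Let $j$ be the least
index such that this edge is in $J_j$, so that $1\le j\le i-1$. Follow $ySx$
from $y$. If we arrive along an edge of $J_j$ at a vertex outside $X_j$, then
by \st{sets}$(a1)$ this vertex is in $Y_j$. Hence it is not $x$, and the next
edge is in $J_j$ too. Therefore we reach a vertex of $X_j$ different from $y$.
Let $x'$ be the first such vertex. All edges of $ySx'$ are in $J_j$. All its
inner vertices are in $Y_j\setminus X_j$, and so they are ordinary and have
degree two in $S$.

No edge of $ySx'$ is in $J_{j-1}$. This is clear if $j=1$, so let $j\ge 2$. The
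first edge is not in $J_{j-1}$ by the choice of $j$. If a later edge were, then
some inner vertex $u$ of $ySx'$ would have exactly one of its two edges in
$J_{j-1}$. Then $u\notin Y_{j-1}$, and \st{sets}$(a1)$ would give
$u\in X_{j-1}\subseteq X_j$, which is false.

Let $(S',x')$ be the $g$-pair obtained by the rotation \st{rotate} with $P$ and
$x'$. It satisfies $(g1)$, since only ordinary vertices were added or deleted
and no edge of $F$ was deleted. We have $x'\in X_j$, and we have just seen that
$J_{j-1}\subseteq E(S')$. Finally, both $S$ and $P$ avoid
$O_{i-1}\supseteq O_j$. So $(S',x')$ is $j$-good, contrary to the choice of $i$.
\ep
\\

We can now finish the proof of
\\[1ex]
\st{exist}~~{\em Let $G$ be a $k$-connected graph and $d$ a tree function with
$|L(d)|=s$ and $B(d)\ne\emptyset$. Suppose that the vertices of $G[B(d)]$ can
be covered by $c$ disjoint paths of $G[B(d)]$ and that $k\ge s+2c-2$. Then some
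tree in $G$ realizes $d$.}
\\[1ex]
\bp (uses \st{sets} and \st{hop}).
We derive a contradiction from the assumption that $T$ misses a special vertex.
Let $O$, $X$, and $Y$ be the final values of the sequences $O_i$, $X_i$, and
$Y_i$, and put $R=A\cup Y\cup O$. Every vertex outside $R$ with a neighbor in
$R$ lies in $X\setminus Y$. A deficient vertex of $T$ is not in $R$, and by
\st{hop} it is not in $X$. So $X\setminus Y$ separates it from $A$, and
$|X\setminus Y|\ge k$.

A vertex of $T$ that lies on no thread is in $B$ and has degree at most two in
$T$. It is deficient, and so it is not in $X$. Thus every vertex of
$X\cap V(T)$ lies on a thread, and we can count by \st{sets}$(a2)$.

If $B\not\subseteq V(T)$, then $T$ has no legs and at most $c-2$ connectors,
and $W\setminus V(T)=L$. Hence $|X\setminus Y|\le s+2(c-2)<k$.

If $B\subseteq V(T)$, then $T$ has at most $s-1$ legs and exactly $c-1$
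connectors, and $W=V(T)$. Hence $|X\setminus Y|\le s-1+2(c-1)<k$.

In both cases we have a contradiction.
\ep

\section{Proofs of Theorems \ref{main} and \ref{ftree}}

\noindent
{\bf Proof of \ref{main}}\ \ \ (uses \st{extend}, \st{exist}, and \st{paths}).
Put $B=B(d)$ and $L=L(d)$. Since $\alpha(G)\ge 1$, we have $k\ge s\ge 2$. By
\st{extend}, it is enough to find a tree realizing $d$. If $B=\emptyset$, then
$s=2$, and any path between the two vertices of $L$ will do. So let
$B\ne\emptyset$, and hence $s\ge 3$.
\\[1ex]
${\bf (p1)}$ Suppose that $(a1)$ holds. By \st{paths}, the vertices of $G[B]$
can be covered by $c\le (k-s)/2+1$ disjoint paths. Then $k\ge s+2c-2$, and
\st{exist} gives the required tree.
\\[1ex]
${\bf (p2)}$ Suppose that $(a2)$ holds. By (\ref{sum}),
$\alpha(G[B])\le |B|\le s-2\le (k-s)/2+1$. So $(a1)$ holds.
\\[1ex]
${\bf (p3)}$ Suppose that $(a3)$ holds. We use induction on $s$; the case $s=2$
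was settled above. If no edge of $G$ joins $L$ to $B$, then
$\alpha(G[B])\le\alpha(G)-1$, and $(a1)$ holds. Otherwise let $ab\in E(G)$ with
$a\in L$ and $b\in B$. Restrict $d$ to $G-a$ and lower its value at $b$ by one.
We get a tree function $d'$ on the $(k-1)$-connected graph $G-a$ with
$|L(d')|=s-1$. The difference $k-s$ is unchanged, and
$\alpha(G-a)\le\alpha(G)$. By the induction hypothesis, a spanning tree of
$G-a$ realizes $d'$. Adding the edge $ab$, we obtain a spanning tree of $G$
realizing $d$.
\ep
\\[2ex]
{\bf Proof of \ref{ftree}}\ \ \ (uses \st{CE}, \st{EO}, and \st{main}).
Let $G$ and $f$ satisfy the hypotheses of \st{conj}, and put $n=v(G)$. By
\st{EO}, we may assume that $s+s_2(f)\ge k+2$. Then $n\ge 3$, and the
hypothesis on the independence number becomes
$\alpha(G)\le\max\{k-s,0\}+1$.

If $s\ge k$, then $G$ is complete. Choose a tree function $d\le f$. It is the
degree function of a tree on $V(G)$, and this tree is a spanning $f$-tree.

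So let $s<k$. If $s=0$, then by \st{CE} the graph $G$ has a Hamiltonian path.
If $s=1$, then $G$ has a Hamiltonian cycle, and hence a Hamiltonian path ending
at the vertex $x$ with $f(x)=1$. In both cases the path is a spanning $f$-tree.

Finally, let $2\le s<k$. Since $2n-s\le 2n-2\le\sum_x f(x)$, there is a tree
function $d$ with $\min\{f(x),2\}\le d(x)\le f(x)$ for all $x$. Then
$|L(d)|=s$ and $B(d)\subseteq\{x:f(x)\ge 3\}$. Each of the three conditions in
\st{ftree} implies one of the conditions $(a1)$--$(a3)$ in \st{main}. Hence a
spanning tree of $G$ realizes $d$, and it is an $f$-tree.
\ep

\end{document}
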